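\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Sph}{{\mathbb S^{d-1}}}
\newcommand{\Cy}{\mathcal C}
\newcommand{\Leb}{\mathrm L}
\newcommand{\Sob}{\mathrm H^1}
\newcommand{\Cst}[1]{\mathsf C_{\rm #1}}
\newcommand{\hh}{\mathsf h}
\newcommand{\kin}{\mathsf t}
\newcommand{\MM}{\mathsf M}
\newcommand{\KK}{\mathsf K}

\begin{document}

\title[A short proof of the existence of extremal functions]{A short proof of the existence of extremal functions for Caffarelli-Kohn-Nirenberg and logarithmic Hardy inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Dolbeault and Esteban on the existence of extremal functions for Caffarelli-Kohn-Nirenberg interpolation inequalities and weighted logarithmic Hardy inequalities, limit cases included. Both families are handled by one localization lemma on the cylinder. On thin slabs, it compares the problem with the Euclidean one and bounds optimizing sequences. On wide slabs, it shows that they are tight up to translations. Rellich's theorem then yields an extremal function.

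\medskip\noindent{\sl Keywords.} Caffarelli-Kohn-Nirenberg inequality; logarithmic Hardy inequality; extremal functions; Emden-Fowler transformation; localization; compactness. {\sl AMS classification:} 46E35; 26D10; 49J40.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof, due to Dolbeault and Esteban \cite{DE}, that two families of weighted inequalities have \emph{extremal functions}, that is, nonzero functions which realize equality with the best constant. We begin with the inequalities.

\subsection{Caffarelli-Kohn-Nirenberg interpolation inequalities}

Throughout, functions are real valued, $d\ge2$ and $a<a_c:=(d-2)/2$. We write $2^*:=2d/(d-2)$, with $2^*=\infty$ if $d=2$, and $\vartheta(p,d):=d\,(p-2)/(2p)$. Let $\mathcal D^{1,2}_a(\R^d)$ be the completion of $C_c^\infty(\R^d\setminus\{0\})$ for the norm $\|\,|x|^{-a}\nabla u\|_2$. For $p\in(2,2^*)$, $\theta\in[\vartheta(p,d),1]$ and $b=a-a_c+d/p$, the inequality of \cite{CKN} is
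\begin{equation}\label{CKN}
\Big(\int_{\R^d}\frac{|u|^p}{|x|^{bp}}\,dx\Big)^{\frac2p}\le\Cst{CKN}(\theta,p,a)\Big(\int_{\R^d}\frac{|\nabla u|^2}{|x|^{2a}}\,dx\Big)^{\theta}\Big(\int_{\R^d}\frac{u^2}{|x|^{2(a+1)}}\,dx\Big)^{1-\theta}
\end{equation}
for $u\in\mathcal D^{1,2}_a(\R^d)$. The case $\theta=1$ was studied by Catrina and Wang \cite{CW}.

\subsection{Weighted logarithmic Hardy inequalities}

The second family was introduced by del Pino, Dolbeault, Filippas and Tertikas \cite{DDFT}. For $\gamma\ge d/4$ and $u\in\mathcal D^{1,2}_a(\R^d)$ with $\int_{\R^d}|x|^{-2(a+1)}u^2\,dx=1$, it reads
\begin{equation}\label{WLH}
\int_{\R^d}\frac{u^2}{|x|^{2(a+1)}}\log\big(|x|^{2(a_c-a)}u^2\big)\,dx\le2\gamma\log\Big[\Cst{WLH}(\gamma,a)\int_{\R^d}\frac{|\nabla u|^2}{|x|^{2a}}\,dx\Big].
\end{equation}
In \eqref{CKN} and \eqref{WLH} the constants are the best possible ones. Their finiteness will be recovered along the way.

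\subsection{Main results}

\begin{theorem}\label{T1} Let $d\ge2$ and $a<a_c$.
\begin{itemize}
\item[(i)] Let $p\in(2,2^*)$. Inequality \eqref{CKN} has an extremal function in $\mathcal D^{1,2}_a(\R^d)$ for every $\theta\in(\vartheta(p,d),1]$. There is a continuous function $a^*:(2,2^*)\to(-\infty,a_c)$ such that the same is true for $\theta=\vartheta(p,d)$ whenever $a>a^*(p)$.
\item[(ii)] Inequality \eqref{WLH} has an extremal function in $\mathcal D^{1,2}_a(\R^d)$ for every $\gamma>d/4$. There is a number $a^{**}<a_c$ such that the same is true for $\gamma=d/4$ whenever $a>a^{**}$.
\end{itemize}
\end{theorem}

The limit cases are governed by two classical inequalities in $\Sob(\R^d)$. The first is the Gagliardo-Nirenberg inequality (see \cite{Wein})
\begin{equation}\label{GN}
\|u\|_p^2\le\Cst{GN}(p)\,\|\nabla u\|_2^{2\vartheta(p,d)}\,\|u\|_2^{2(1-\vartheta(p,d))},\qquad p\in(2,2^*),
\end{equation}
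with best constant $\Cst{GN}(p)<\infty$. The second is the logarithmic Sobolev inequality \cite{Gross,Weis}
\begin{equation}\label{LS}
\int_{\R^d}u^2\log u^2\,dx\le\frac d2\log\big(\Cst{LS}\,\|\nabla u\|_2^2\big)\quad\text{if }\|u\|_2=1,\qquad\Cst{LS}=\frac2{\pi d e}\,.
\end{equation}

\begin{theorem}\label{T2} Let $d\ge2$ and $a<a_c$.
\begin{itemize}
\item[(i)] If $p\in(2,2^*)$, $\theta=\vartheta(p,d)$ and $\Cst{CKN}(\theta,p,a)>\Cst{GN}(p)$, then \eqref{CKN} has an extremal function in $\mathcal D^{1,2}_a(\R^d)$.
\item[(ii)] If $\gamma=d/4$ and $\Cst{WLH}(\gamma,a)>\Cst{LS}$, then \eqref{WLH} has an extremal function in $\mathcal D^{1,2}_a(\R^d)$. This condition holds if $a>a_c-\sqrt{\Lambda_\star}$, where
\[
\Lambda_\star:=(d-1)\,e\,(2^{d+1}\pi)^{-\frac1{d-1}}\,\Gamma(d/2)^{\frac2{d-1}}.
\]
\end{itemize}
\end{theorem}

These are the two main theorems of \cite{DE}, with two endpoints added: $\theta=1$, known from \cite{CW}, and $(d,\gamma)=(2,1/2)$, which is excluded in \cite{DDFT,DE}. In each case we also prove that every normalized optimizing sequence is relatively compact up to dilations.

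In \cite{DE}, the two families are treated separately. Bounded sequences are handled with Lions' vanishing lemma \cite{Lions}, the Brezis-Lieb lemma \cite{BL} and strict convexity estimates. The criteria of Theorem~\ref{T2} then require two blow-up analyses, based on the Euler-Lagrange equations of approximating problems and on elliptic regularity. Here all these steps are replaced by two applications of Lemma~\ref{Loc}, whose proof uses only the inequalities of H\"older and Jensen. No symmetrization is needed. Apart from \eqref{GN} and \eqref{LS}, we rely only on the embeddings $\Sob(\R\times\Sph)\subset\Leb^r$, $2\le r<2^*$, and on their compactness on bounded slabs.

Several ingredients come from earlier work. Averaging the energy over the translates of a cut-off function is an idea of Lieb \cite{Lieb}, and a continuous form of the IMS localization formula. Almost sharp inequalities obtained from partitions of unity go back to Aubin \cite{Aubin}. They give compactness thresholds for Gagliardo-Nirenberg quotients in the work of Benguria, Vallejos and Van Den Bosch \cite{BVV} on bounded domains, and of Mukherjee and Sarkar \cite{MS} on compact manifolds; Lemma~\ref{Euc} and Proposition~\ref{Bound} follow this pattern. On the noncompact cylinder, one must also prevent mass from escaping. Estimates involving L\'evy's concentration function, with unspecified constants, are the usual way to exclude vanishing \cite{Lions}, and dichotomy is then excluded separately. For Sobolev's inequality, Dietze and Nam \cite{DN} obtain tightness from localization and minimality, by contradiction. The point of Lemma~\ref{Loc} is to keep the concentration function \emph{together with the best constant}, so that tightness can be read off the inequality. We have not found this form of the estimate in the literature.

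Section~\ref{S2} puts both families in a common form and contains the localization lemma. Section~\ref{S3} deals with optimizing sequences. The theorems are proved in Section~\ref{S4}, and Section~\ref{S5} collects some remarks.

\section{Reformulation and preliminary results}\label{S2}

\subsection{One inequality for both families}

As in \cite{CW,DDFT,DE}, we work on the cylinder $\Cy:=\R\times\Sph$, with the Emden-Fowler variables
\[
y=(s,\omega)=\Big(\log|x|,\frac x{|x|}\Big),\qquad v(y)=|x|^{a_c-a}u(x),\qquad\Lambda:=(a_c-a)^2>0.
\]
Since $dx=e^{ds}\,dy$, we have
\[
\int_{\R^d}\frac{|\nabla u|^2}{|x|^{2a}}\,dx=\|\nabla v\|_2^2+\Lambda\|v\|_2^2=:Q[v],
\]
so $u\mapsto v$ is an isomorphism from $\mathcal D^{1,2}_a(\R^d)$ onto $\Sob(\Cy)$. The other integrals in \eqref{CKN} and \eqref{WLH} become $\|v\|_p^p$, $\|v\|_2^2$ and $\int_\Cy v^2\log v^2\,dy$.

Fix $p\in[2,2^*)$. For a nonzero $\Sob$ function $v$ on $\Cy$ or on $\R^d$, let $\rho:=v^2/\|v\|_2^2$ and
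\[
\kin[v]:=\frac{\|\nabla v\|_2^2}{\|v\|_2^2}\,,\qquad
\hh[v]:=\begin{cases}\big(\int\rho^{p/2}\big)^{2/(p-2)}&\text{if }p>2,\\[3pt]\exp\big(\int\rho\log\rho\big)&\text{if }p=2.\end{cases}
\]
The positive part of $\rho\log\rho$ is integrable by Sobolev's embedding, and we set $\hh[v]=0$ if $\int\rho\log\rho=-\infty$. Thus $\hh[v]$ is the mean of order $(p-2)/2$ of $\rho$ for the probability measure with density $\rho$. For $p>2$, note that $\hh[v]^{1-2/p}=\|v\|_p^2/\|v\|_2^2$.

Both \eqref{CKN} and \eqref{WLH} now take the form
\begin{equation}\label{Main}
\hh[v]\le\KK\,\big(\kin[v]+\Lambda\big)^\kappa\qquad\forall\,v\in\Sob(\Cy)\setminus\{0\},
\end{equation}
where $\KK\in(0,\infty]$ is the best constant. Inequalities \eqref{GN} and \eqref{LS} become
\begin{equation}\label{Flat}
\hh[u]\le\KK_p\,\kin[u]^{d/2}\qquad\forall\,u\in\Sob(\R^d)\setminus\{0\}.
\end{equation}
The correspondence is
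\begin{equation}\label{Dict}
\begin{array}{llll}
p>2:&\kappa=\frac{p\,\theta}{p-2}\,,&\KK=\Cst{CKN}(\theta,p,a)^{\frac p{p-2}},&\KK_p=\Cst{GN}(p)^{\frac p{p-2}},\\[6pt]
p=2:&\kappa=2\gamma\,,&\KK=\Cst{WLH}(\gamma,a)^{2\gamma},&\KK_2=\Cst{LS}^{d/2}.
\end{array}
\end{equation}
From now on we assume that
\begin{equation}\label{Range}
\kappa\ge d/2\qquad\text{and}\qquad\theta:=\kappa\,(1-2/p)\le1,
\end{equation}
which is exactly the range of parameters of the introduction. The value $\kappa=d/2$ is admissible for every $p\in[2,2^*)$ and corresponds to the limit cases $\theta=\vartheta(p,d)$ and $\gamma=d/4$.

\subsection{A localization lemma}

A \emph{slab} of length $\ell$ is a set $Z_\tau=[\tau,\tau+\ell]\times\Sph$ with $\tau\in\R$. The concentration function of $v$ is
\[
\MM_\ell[v]:=\sup_{\tau\in\R}\frac{\int_{Z_\tau}|v|^p\,dy}{\int_\Cy|v|^p\,dy}\in(0,1].
\]

\begin{lemma}\label{Loc} Let $p$, $\kappa$ satisfy \eqref{Range} and let $A,\lambda,\ell>0$. Assume that $\hh[f]\le A\,(\kin[f]+\lambda)^\kappa$ for every nonzero $f\in\Sob(\Cy)$ supported in a slab of length $\ell$. Then
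\[
\hh[v]\le A\,\MM_\ell[v]\,\Big(\kin[v]+\lambda+\frac{\pi^2}{\ell^2}\Big)^\kappa\qquad\forall\,v\in\Sob(\Cy)\setminus\{0\}.
\]
\end{lemma}

\begin{proof} Normalize $\|v\|_2=1$ and write $M=\MM_\ell[v]$. Let $\varphi(s)=\sqrt{2/\ell}\,\sin(\pi s/\ell)$ on $[0,\ell]$ and $\varphi=0$ elsewhere, so that $\int\varphi^2=1$, $\int\varphi\varphi'=0$ and $\int\varphi'^2=\pi^2/\ell^2$. The function $v_\tau(s,\omega):=\varphi(s-\tau)\,v(s,\omega)$ is supported in $Z_\tau$. Expanding the square and integrating first in $\tau$, we get
\[
\int_\R v_\tau^2\,d\tau=v^2,\qquad\int_\R\|\nabla v_\tau\|_2^2\,d\tau=\kin[v]+\frac{\pi^2}{\ell^2}\,.
\]
Hence $d\mu:=\|v_\tau\|_2^2\,d\tau$ is a probability measure on $\R$. The function $q(\tau):=\kin[v_\tau]+\lambda$, defined where $v_\tau\ne0$, has $\mu$-mean $\bar q:=\kin[v]+\lambda+\pi^2/\ell^2$. By assumption, $\hh[v_\tau]\le A\,q(\tau)^\kappa$. Values of $\tau$ with $v_\tau=0$ contribute nothing below.

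If $p>2$, H\"older's inequality on $Z_\tau$ gives
\[
\int_\Cy|v|^{p-2}v_\tau^2\,dy\le\big(M\|v\|_p^p\big)^{1-\frac2p}\|v_\tau\|_p^2=\|v\|_p^{p-2}\,\big(M\,\hh[v_\tau]\big)^{1-\frac2p}\,\|v_\tau\|_2^2\,.
\]
Integrate in $\tau$ and divide by $\|v\|_p^{p-2}$. Since $q\mapsto q^\theta$ is concave,
\[
\hh[v]^{1-\frac2p}=\|v\|_p^2\le(AM)^{1-\frac2p}\int_\R q^\theta\,d\mu\le\big(AM\,\bar q^{\,\kappa}\big)^{1-\frac2p}.
\]

If $p=2$, we may assume that $\hh[v]>0$. Then $v^2\log v^2$ is integrable, and so is $\rho_\tau\log\rho_\tau$, where $\rho_\tau:=v_\tau^2/\|v_\tau\|_2^2$. Jensen's inequality for the probability measure $\rho_\tau\,dy$ gives
\[
\int_{\{\rho_\tau>0\}}\rho_\tau\log\frac{v^2}{\rho_\tau}\,dy\le\log\int_{Z_\tau}v^2\,dy\le\log M,
\]
that is, $\int_\Cy v_\tau^2\log v^2\,dy\le\|v_\tau\|_2^2\log\big(M\,\hh[v_\tau]\big)$. Integrate in $\tau$. Since the logarithm is concave,
\[
\log\hh[v]\le\log(AM)+\kappa\int_\R\log q\,d\mu\le\log\big(AM\,\bar q^{\,\kappa}\big).\qedhere
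\]
\end{proof}

A thin slab is almost isometric to a spherical shell of $\R^d$. This gives the first application.

\begin{lemma}\label{Euc} For all $p\in[2,2^*)$, $\ell>0$ and $v\in\Sob(\Cy)\setminus\{0\}$,
\[
\hh[v]\le\KK_p\,e^{d\ell}\,\Big(\kin[v]+\frac{d^2}4+\frac{\pi^2}{\ell^2}\Big)^{d/2}.
\]
In particular, the constant $\KK$ in \eqref{Main} is finite.
\end{lemma}

\begin{proof} Let $f\in\Sob(\Cy)$ be supported in a slab of length $\ell$, with $\|f\|_2=1$. After a translation, this slab is $\{-\ell\le s\le0\}$. The function $u(x):=|x|^{-d/2}f(\log|x|,x/|x|)$ is supported in $\{e^{-\ell}\le|x|\le1\}$ and belongs to $\Sob(\R^d)$. At corresponding points, $u^2\,dx=f^2\,dy$ and $u^2\ge f^2$. Therefore $\|u\|_2=1$ and $\hh[u]\ge\hh[f]$. Moreover, as $\int_\Cy f\,\partial_sf\,dy=0$,
\[
\kin[u]=\int_\Cy e^{-2s}\Big(\big|\partial_sf-\tfrac d2f\big|^2+|\nabla_\omega f|^2\Big)\,dy\le e^{2\ell}\Big(\kin[f]+\frac{d^2}4\Big).
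\]
By \eqref{Flat}, $\hh[f]\le\KK_p\,e^{d\ell}\,(\kin[f]+d^2/4)^{d/2}$. Now apply Lemma~\ref{Loc} with $\kappa=d/2$ and use $\MM_\ell[v]\le1$.
\end{proof}

\section{Compactness of optimizing sequences}\label{S3}

We call $(v_n)_n$ an \emph{optimizing sequence} if $\|v_n\|_p=1$ and $\hh[v_n]\,(\kin[v_n]+\Lambda)^{-\kappa}\to\KK$. Such sequences exist because $\hh$ and $\kin$ are homogeneous of degree zero.

\subsection{Convergence of bounded sequences}

\begin{proposition}\label{Conv} Let $(v_n)_n$ be an optimizing sequence which is bounded in $\Sob(\Cy)$. After translations in $s$, a subsequence converges in $\Sob(\Cy)$ to an extremal function for \eqref{Main}.
\end{proposition}

\begin{proof} By \eqref{Main}, Lemma~\ref{Loc} applies with $A=\KK$, $\lambda=\Lambda$ and any $\ell>0$. Dividing its conclusion by $\KK\,(\kin[v_n]+\Lambda)^\kappa$, we obtain
\begin{equation}\label{Tight}
\liminf_{n\to\infty}\MM_\ell[v_n]\ge c(\ell):=\Big(1+\frac{\pi^2}{\Lambda\,\ell^2}\Big)^{-\kappa},
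\end{equation}
and $c(\ell)$ increases to $1$ as $\ell\to\infty$.

Fix $\ell_0$ with $c(\ell_0)>1/2$. Translate $v_n$ so that, for large $n$, the slab $\{0\le s\le\ell_0\}$ carries more than half of $\int_\Cy|v_n|^p\,dy$. Along a subsequence, $v_n$ converges to some $v$ weakly in $\Sob(\Cy)$, strongly in $\Leb^p$ on every slab, and almost everywhere. Let $\ell\ge\ell_0$. A slab of length $\ell$ which carries more than half of the integral must meet $\{0\le s\le\ell_0\}$, so it lies in $\{|s|\le2\ell\}$. Thus \eqref{Tight} gives
\[
\int_{\{|s|\le2\ell\}}|v|^p\,dy=\lim_{n\to\infty}\int_{\{|s|\le2\ell\}}|v_n|^p\,dy\ge c(\ell).
\]
Letting $\ell\to\infty$, we conclude that $\|v\|_p=1$ and that $v_n\to v$ in $\Leb^p(\Cy)$.

If $p>2$, the sequence minimizes $Q[w]^\theta\,\|w\|_2^{2(1-\theta)}$ under the constraint $\|w\|_p=1$. Both factors are weakly lower semicontinuous since $0<\theta\le1$, so $v$ is extremal.

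If $p=2$, fix $r\in(2,2^*)$ and $C$ such that $z^2\log z^2\le C|z|^r$ on $\R$. By interpolation, $v_n\to v$ in $\Leb^r(\Cy)$. Fatou's lemma applied to $C|v_n|^r-v_n^2\log v_n^2$ gives $\hh[v]\ge\limsup_n\hh[v_n]$. As $\kin[v]\le\liminf_n\kin[v_n]$, the function $v$ is again extremal.

In both cases, $Q[v]<\limsup_nQ[v_n]$ would make $v$ violate \eqref{Main}. Hence $Q[v_n]\to Q[v]$ and the convergence is strong in $\Sob(\Cy)$.
\end{proof}

\subsection{A priori estimates}

\begin{proposition}\label{Bound} Assume that $\kappa>d/2$, or that $\kappa=d/2$ and $\KK>\KK_p$. Then every optimizing sequence is bounded in $\Sob(\Cy)$.
\end{proposition}

\begin{proof} Suppose that $\kin[v_n]\to\infty$ along a subsequence. By Lemma~\ref{Euc}, for every $\ell>0$,
\[
0<\KK\le\KK_p\,e^{d\ell}\lim_{n\to\infty}\kin[v_n]^{\frac d2-\kappa}.
\]
This is impossible if $\kappa>d/2$. If $\kappa=d/2$, letting $\ell\to0$ gives $\KK\le\KK_p$, contrary to the assumption. So $\kin[v_n]$ is bounded, and it remains to bound $\|v_n\|_2$. This norm equals $1$ if $p=2$. If $p>2$, we use $\|v_n\|_2^{-2}=\hh[v_n]^{1-2/p}$ and $\liminf_n\hh[v_n]\ge\KK\,\Lambda^\kappa>0$.
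\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S4}

By Propositions~\ref{Conv} and~\ref{Bound}, Inequality \eqref{Main} has an extremal function if $\kappa>d/2$, and also if $\kappa=d/2$ and $\KK>\KK_p$. In view of \eqref{Dict}, this proves Theorem~\ref{T1} for $\theta>\vartheta(p,d)$ and for $\gamma>d/4$, as well as the two criteria of Theorem~\ref{T2}.

It remains to check that $\KK>\KK_p$ when $\kappa=d/2$ and $a$ is close to $a_c$. As a test function we take the Gaussian $g>0$ of \cite{DDFT}, given by
\[
g(s,\omega)^2=\frac{e^{-s^2/(2\sigma^2)}}{|\Sph|\,\sqrt{2\pi\sigma^2}}\,,\qquad\sigma^2=\frac{d-1}{4\Lambda}\,.
\]
It satisfies $\|g\|_2=1$ and $\kin[g]+\Lambda=\frac1{4\sigma^2}+\Lambda=\frac{d\,\Lambda}{d-1}$. For every $p\in[2,2^*)$, Jensen's inequality gives
\[
\hh[g]\ge\exp\Big(\int_\Cy g^2\log g^2\,dy\Big)=\frac1{|\Sph|\,\sqrt{2\pi e\,\sigma^2}}\,.
\]
Since $\KK_2=(2/(\pi de))^{d/2}$ and $|\Sph|=2\pi^{d/2}/\Gamma(d/2)$, it follows that
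\[
\KK\ge\frac{\hh[g]}{(\kin[g]+\Lambda)^{d/2}}\ge\frac{\KK_2}{|\Sph|}\Big(\frac{\pi e\,(d-1)}{2\Lambda}\Big)^{\frac{d-1}2}=\KK_2\,\Big(\frac{\Lambda_\star}\Lambda\Big)^{\frac{d-1}2}.
\]
Consequently $\KK>\KK_p$ as soon as
\[
a_c>a>a^*(p):=a_c-\sqrt{\Lambda_\star}\,\big(\KK_2/\KK_p\big)^{\frac1{d-1}}.
\]
For $p=2$, this is the last assertion of Theorem~\ref{T2}~(ii), and it completes Theorem~\ref{T1}~(ii) with $a^{**}=a_c-\sqrt{\Lambda_\star}$.

For $p>2$, only the continuity of $a^*$ is left. By H\"older's inequality, $\log\|u\|_p$ is convex in $1/p$, while $\vartheta(p,d)$ is affine in $1/p$. So $\log\Cst{GN}(p)$ is a finite supremum of convex functions of $1/p$, and is therefore continuous on the open interval $(2,2^*)$. The same is then true of $\KK_p$ and $a^*(p)$. \qed

\section{Concluding remarks and open questions}\label{S5}

Translations in $s$ correspond to dilations of $\R^d$, so Section~\ref{S3} gives the compactness statement announced in the introduction. Under the sole hypotheses of Theorem~\ref{T2}, the argument of \cite{DE} gives compactness for a particular sequence, made of extremal functions of approximating problems.

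Lemma~\ref{Euc} also bounds the constants in the limit cases. If $\Lambda>d^2/4$ and $\ell=\pi/\sqrt{\Lambda-d^2/4}$, it reads
\[
\Cst{CKN}(\vartheta(p,d),p,a)\le e^{2\vartheta(p,d)\,\ell}\,\Cst{GN}(p),\qquad\Cst{WLH}(d/4,a)\le e^{2\ell}\,\Cst{LS}\,.
\]
The factors tend to $1$ as $a\to-\infty$. These bounds do not decide whether $\KK=\KK_p$ for some finite $a$, a question raised in \cite{DE}. Nor have we tried to optimize $a^*(p)$: for $p>2$, the radial extremal functions of \cite{DDFT} are better test functions than $g$.

\end{document}
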